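\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zyg}{\mathscr{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\XJ}{X_{J_0}}
\newcommand{\ch}{\hat{c}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Coordinates Adapted to Vector Fields:\\ A Short Proof of the Sharp Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Street says that $C^1$ vector fields whose commutator coefficients have Zygmund
regularity $s$ along the fields become $\Zyg^{s+1}$ in a suitable chart, with estimates that are
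invariant under $C^2$ diffeomorphisms. We give a short proof of the full quantitative statement,
for every $s>0$, and of its local and global consequences. We look for a parametrization, instead
of a system of coordinate functions, which makes the dual coframe divergence free. It is obtained
from Schauder's fixed point theorem, and the only elliptic operator that appears is the Euclidean
Laplacian. The main theorem of Stovall and Street, on which the earlier quantitative proofs rest,
is not used.
\end{abstract}

\section{Introduction}
Consider $C^1$ vector fields $X_1,\ldots,X_q$ spanning every tangent space of a $C^2$ manifold $M$,
and write $\Zyg^s$ for the Zygmund class of order $s$. In \cite{StreetII}, Street settled three
questions for $s\in(1,\infty]$.
\begin{enumerate}[(i)]
\item Under what conditions does a given point lie in a chart that makes every $X_j$ of class
$\Zyg^{s+1}$?
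\item Under what conditions do such charts form a $\Zyg^{s+2}$ atlas?
\item Can the chart be chosen so that the $X_j$ are normalized in it, with bounds that do not refer
to any coordinates given in advance?
\end{enumerate}
The answer to (iii), \cite[Theorem 2.14]{StreetII}, is the main theorem of that paper and yields
the other two. It belongs to the theory of sub-Riemannian scaling maps developed by Nagel, Stein,
and Wainger \cite{NSW}, Tao and Wright \cite{TW}, Street \cite{StreetMulti}, and Stovall and Street
\cite{SS}. Our purpose is to give a simpler proof.

The proof in \cite{StreetII} starts from the main theorem of \cite{SS}, which estimates the vector
fields to all orders in exponential coordinates but falls one derivative short. Following Malgrange
\cite{Malgrange}, it then finds new coordinate functions by solving a quasilinear elliptic system,
inverts them, and studies a second nonlinear elliptic system. This requires regularity theory in
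Zygmund spaces for systems with rough coefficients, together with composition and inversion theorems
in those spaces. Street and Yao \cite{SY} (see also \cite{Yao}) extended the results to $s>0$, and
to rougher vector fields than we consider. Theirs is the closest work to ours. They pass to the dual
coframe and require it to be divergence free in the new coordinates. They too solve a nonlinear
elliptic equation for the coordinate functions, and their quantitative theorem again builds on
\cite{SS}.

We impose the condition of Street and Yao, which is an analogue of the Coulomb gauge \cite{Uhlenbeck},
but we take as the unknown the parametrization $\Phi$ from a Euclidean ball into $M$. This has three
consequences.
\begin{itemize}
\item The equation is a small perturbation of Laplace's equation on a fixed ball, and one H\"older
estimate for the exponential map suffices to solve it.
\item All higher regularity follows from a single identity $\Delta U=\Div P(U,c\circ\Phi)$, where $P$
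is a polynomial and $c$ denotes the commutator coefficients.
\item The hypothesis on $c$ is pulled back directly by $\Phi$, so no theorem on composition or
inversion of Zygmund maps is needed.
\end{itemize}
Apart from the Frobenius theorem, which is needed to state the result, we quote only textbook facts:
$C^1$ dependence of flows on parameters, the fixed point theorems of Brouwer and Schauder, interior
estimates for harmonic functions, and the action of the Newtonian potential on Zygmund spaces.

\begin{rmk}
The theorems below are not new, and several ingredients of the proof are borrowed. Solving for the
parametrization goes back to Newlander and Nirenberg \cite{NN} and Nijenhuis and Woolf \cite{NW} in
complex geometry; the other choice is the one made in \cite{Malgrange} and in the use of harmonic
coordinates \cite{DK}. Controlling a frame and its exponential map by ODEs comes from
\cite{TW,StreetMulti,SS}, and the use of the constant $\delta_0$ for injectivity comes from \cite{SS}.
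The material of Section \ref{sec:spaces} is classical or appears in \cite[Section 8]{SS} and
\cite[Section 5]{StreetII}. We prove what we need of it.
\end{rmk}

\section{Results}
Let $Z=Z_1,\ldots,Z_p$ be $C^1$ vector fields on a $C^2$ manifold. The ball $B_Z(x,\delta)$ consists
of the endpoints $\gamma(1)$ of absolutely continuous curves satisfying
\begin{equation}\label{eq:curve}
\gamma(0)=x,\qquad \gamma'(\tau)=\sum_{j=1}^p a_j(\tau)Z_j(\gamma(\tau)),\qquad
\|a\|_{L^\infty([0,1];\R^p)}<\delta,
\end{equation}
and $\rho_Z(x,y):=\inf\{\delta: y\in B_Z(x,\delta)\}$. The Euclidean spaces $\Zyg^s$ and the spaces
$\Zyg^s_Z$ attached to $Z$ are defined in Section \ref{sec:spaces}, exactly as in \cite{StreetII}.
We write $B^n(R)$ for the open ball of radius $R$ about $0\in\R^n$, and we give matrices the operator
norm.

\subsection{Qualitative Results}
Here $M$ is a $C^2$ manifold of dimension $n\geq1$, the $C^1$ vector fields $X=X_1,\ldots,X_q$ span
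its tangent spaces, and $s\in(0,\infty]$. For $s>1$, the next two statements are
\cite[Theorems 2.4 and 2.7]{StreetII}.

\begin{thm}[The Local Theorem]\label{thm:local}
Let $x_0\in M$, and number the fields so that $X_1,\ldots,X_n$ are independent at $x_0$. The following
are equivalent.
\begin{enumerate}[(i)]
\item Some $C^2$ diffeomorphism $\Phi$, from an open set $\Omega\subseteq\R^n$ onto a neighborhood of
$x_0$, satisfies $\Phi^*X_j\in\Zyg^{s+1}(\Omega;\R^n)$ for all $j$.
\item On some open $V\ni x_0$ we have $[X_i,X_j]=\sum_{k\leq n}\ch_{ij}^kX_k$ for $i,j\leq n$ and
$X_j=\sum_{k\leq n}b_j^kX_k$ for $j>n$, with $\ch_{ij}^k\in\Zyg^s_X(V)$ and $b_j^k\in\Zyg_X^{s+1}(V)$.
\item On some open $V\ni x_0$ we have $[X_i,X_j]=\sum_{k\leq q}c_{ij}^kX_k$ for $i,j\leq q$, with
$c_{ij}^k\in\Zyg^s_X(V)$.
\end{enumerate}
\end{thm}

\begin{thm}[The Global Theorem]\label{thm:global}
The following are equivalent.
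\begin{enumerate}[(i)]
\item $M$ has a $C^2$-compatible atlas, with $\Zyg^{s+2}_{\loc}$ transition maps, in whose charts
the $X_j$ are $\Zyg^{s+1}_{\loc}$.
\item The conditions of Theorem \ref{thm:local} hold at every point.
\item $[X_i,X_j]=\sum_{k\leq q}c_{ij}^kX_k$ on $M$, where every point has a neighborhood $V$ with
$c_{ij}^k\in\Zyg^s_X(V)$ for all $i,j,k$.
\end{enumerate}
Any two atlases as in (i) define the same $\Zyg^{s+2}$ structure.
\end{thm}

\subsection{Quantitative Results}
Now let $X=X_1,\ldots,X_q$ be $C^1$ vector fields on a $C^2$ manifold $\fM$, not necessarily spanning.
Fix $x_0\in\fM$ and $\xi,\zeta\in(0,1]$, and let $n\geq1$ be the dimension of the span of the
$X_j(x_0)$. Suppose that on $N:=B_X(x_0,\xi)$,
\[
[X_j,X_k]=\sum_{l=1}^q c_{jk}^lX_l,
\]
with $c_{jk}^l$ bounded and $\rho_X$-continuous. By the Frobenius theorem (see
\cite[Appendix A]{SS} for this version), $N$ with the $\rho_X$ topology is an $n$-dimensional $C^2$
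manifold, injectively immersed in $\fM$, on which the $X_j$ are $C^1$ vector fields spanning every
tangent space.

For $J\in\{1,\ldots,q\}^n$ put $X_J=X_{j_1},\ldots,X_{j_n}$ and
$\bigwedge X_J=X_{j_1}\wedge\cdots\wedge X_{j_n}$. These wedge products lie in the line bundle
$\bigwedge^nTN$, so they can be divided. Put $J_0=(1,\ldots,n)$, and assume the fields are numbered
so that
\begin{equation}\label{eq:zeta}
\textstyle\bigwedge\XJ(x_0)\neq0,\qquad
\displaystyle\max_J\left|\frac{\bigwedge X_J(x_0)}{\bigwedge\XJ(x_0)}\right|\leq\zeta^{-1}.
\end{equation}
For $t\in\R^n$ write $t\cdot X=t_1X_1+\cdots+t_nX_n$. We say that $\mathcal{C}(z,\delta,V)$ holds if,
for each $t\in B^n(\delta)$, the integral curve of $t\cdot X$ starting at $z$ exists in $V$ up to time
$1$. Fix $\eta,\delta_0>0$ with the following properties.
\begin{itemize}
\item $\mathcal{C}(x_0,\eta,\fM)$ holds.
\item Suppose $\delta\leq\delta_0$, $z\in B_{\XJ}(x_0,\xi)$, $\bigwedge\XJ(z)\neq0$, and
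$\mathcal{C}(z,\delta,B_{\XJ}(x_0,\xi))$ holds. Then $e^{t\cdot X}z\neq z$ for $0<|t|<\delta$.
\end{itemize}

\begin{defn}
Fix $s_0>0$. A constant is \emph{$0$-admissible} if it depends only on upper bounds for $q$,
$\zeta^{-1}$, $\xi^{-1}$, and the suprema of the $|c_{jk}^l|$ over $B_{\XJ}(x_0,\xi)$. For $s\geq s_0$,
it is \emph{$\{s\}$-admissible} if it depends only on $s$, $s_0$, and upper bounds for $q$,
$\zeta^{-1}$, $\xi^{-1}$, $\eta^{-1}$, $\delta_0^{-1}$, and the norms
$\|c_{jk}^l\|_{\Zyg^s_{\XJ}(B_{\XJ}(x_0,\xi))}$. A statement involving such a constant includes the
hypothesis that these norms are finite. For $s<s_0$, $\{s\}$-admissible means $\{s_0\}$-admissible.
Inequalities up to such constants are written $\lesssim_0$, $\approx_0$, $\lesssim_{\{s\}}$, and
$\approx_{\{s\}}$.
\end{defn}

For $s_0>1$, the following is \cite[Theorem 2.14]{StreetII}.

\begin{thm}[The Quantitative Theorem]\label{thm:main}
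For some $0$-admissible $\chi\in(0,\xi]$, the set $M_0:=B_{\XJ}(x_0,\chi)$ has these properties.
\begin{enumerate}[label=(\alph*),series=main]
\item $\bigwedge\XJ$ does not vanish on $M_0$.
\item $\max_J\left|\bigwedge X_J/\bigwedge\XJ\right|\approx_0 1$ on $M_0$.
\item $B_{\XJ}(x_0,\chi')$ is open in $N$ for $0<\chi'\leq\chi$.
\end{enumerate}
Suppose also that $c_{jk}^l\in\Zyg^{s_0}_{\XJ}(B_{\XJ}(x_0,\xi))$ for all $j,k,l$. Then there are
$\{s_0\}$-admissible constants $\xi_1,\xi_2>0$ and $K\geq1$, and a $C^2$ map $\Phi:B^n(1)\to M_0$,
such that the following hold, with $Y_j:=\Phi^*X_j$.
\begin{enumerate}[resume*=main]
\item $\Phi(B^n(1))$ is open in $M_0$.
\item $\Phi$ is a $C^2$ diffeomorphism onto its image.
\item $B_X(x_0,\xi_2)\subseteq B_{\XJ}(x_0,\xi_1)\subseteq\Phi(B^n(1))\subseteq B_X(x_0,\xi)$.
\item $\Phi(0)=x_0$.
\item $Y_{J_0}=K(I+A)\nabla$ for a matrix $A\in\Zyg^{s_0}(B^n(1))$, where $Y_{J_0}$ and $\nabla$ are
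read as columns of vector fields.
\item $A(0)=0$, and $\|A\|\leq\frac12$ on $B^n(1)$.
\item $\|Y_j\|_{\Zyg^{s+1}(B^n(1))}\lesssim_{\{s\}}1$ for $s>0$ and $1\leq j\leq q$.
\item $\|f\|_{\Zyg^s(B^n(1))}\approx_{\{s-2\}}\|f\|_{\Zyg^s_{Y_{J_0}}(B^n(1))}
\approx_{\{s-2\}}\|f\|_{\Zyg^s_Y(B^n(1))}$ for $s>0$ and $f\in C(B^n(1))$.
\item $\|f\circ\Phi\|_{\Zyg^s(B^n(1))}\lesssim_{\{s-2\}}\|f\|_{\Zyg^s_{\XJ}(M_0)}$ for $s>0$ and
$f\in C(M_0)$.
\end{enumerate}
\end{thm}

\section{Outline of the proof}
Suppose for the moment that $q=n$. Given a $C^1$ map $\Phi$ from a Euclidean ball into $N$ and a small
$r>0$, define a matrix $\omega$ by $\partial_i\Phi=r\sum_l\omega_i^l\,X_l\circ\Phi$. The goal is to
make $\omega$ close to $I$ and of class $\Zyg^{s+1}$, since then $Y_{J_0}=r^{-1}\omega^{-1}\nabla$.

\smallskip\noindent\textbf{Step 1:} For every $\Phi$, the curl of $\omega$ is a polynomial in $\omega$
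and $c\circ\Phi$. If also $\Div\omega=0$, then $\Delta\omega$ is the divergence of such a polynomial.
Hence $\omega$ gains one derivative at a time until it is one derivative better than $c$.

\smallskip\noindent\textbf{Step 2:} For the exponential map $E(x)=e^{rx\cdot X}x_0$, the corresponding
matrix $\Theta$ solves a linear ODE. This shows that $\Theta-I=O(r)$ in a H\"older norm.

\smallskip\noindent\textbf{Step 3:} For $\Phi(x)=E(x+v(x))$, the condition $\Div\omega=0$ reads
\[
\Delta v=-\Div\big[(I+\nabla v)(\Theta(x+v)-I)\big].
\]
By Step 2 the bracket is $O(r)$, and Schauder's fixed point theorem gives a solution.

\smallskip
When $q>n$, the coefficients expressing $X_{n+1},\ldots,X_q$ in terms of $X_1,\ldots,X_n$ are carried
along with $\omega$ in Step 1. Injectivity of $\Phi$ is checked last.

\section{Function Spaces}\label{sec:spaces}
Functions may take values in any finite dimensional normed space, and $\|f\|_{C(V)}=\sup_V|f|$. In the
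definitions, $\sigma,\beta\in(0,1]$ and $m\geq0$ is an integer. Each space consists of the functions
whose indicated derivatives exist, are continuous, and give a finite norm. Spaces of order $\infty$
are intersections of those of finite order.

\subsection{Function Spaces on Euclidean Space}
For $\Omega\subseteq\R^n$, set
\begin{align*}
\|f\|_{C^{0,\beta}(\Omega)}&=\|f\|_{C(\Omega)}+\sup_{x\neq y}|x-y|^{-\beta}|f(x)-f(y)|,\\
\|f\|_{\Zyg^\sigma(\Omega)}&=\|f\|_{C^{0,\sigma/2}(\Omega)}
+\sup_{\substack{h\neq0\\ x,x+h,x+2h\in\Omega}}|h|^{-\sigma}|f(x+2h)-2f(x+h)+f(x)|.
\end{align*}
The norms of $C^m$, $C^{m,\beta}$, and $\Zyg^{m+\sigma}$ are the sums over $|\mu|\leq m$ of the norms
of $\partial^\mu f$ in $C$, $C^{0,\beta}$, and $\Zyg^\sigma$, respectively.

\subsection{Function Spaces on Manifolds}
Let $Z=Z_1,\ldots,Z_p$ be $C^1$ vector fields, and let $V$ be an open set or a ball $B_Z(x,\delta)$.
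Put $Z_jf(x)=\frac{d}{d\tau}\big|_{\tau=0}f(e^{\tau Z_j}x)$. Define $C_Z^{0,\beta}(V)$ like
$C^{0,\beta}$, replacing $|x-y|$ by the distance $\rho_Z(x,y)$ computed with curves in $V$. (Allowing
curves to leave $V$ can only increase the norms, so Theorem \ref{thm:main} also holds with that
convention.) Let $\mathcal{P}_\sigma(h)$ be the set of curves $\gamma:[0,2h]\to V$ with
\[
\gamma'=\sum_jd_j\,Z_j\circ\gamma,\qquad \sum_j\|d_j\|^2_{C^{0,\sigma/2}([0,2h])}<1.
\]
Set
\[
\|f\|_{\Zyg_Z^\sigma(V)}=\|f\|_{C_Z^{0,\sigma/2}(V)}
+\sup_{h>0,\ \gamma\in\mathcal{P}_\sigma(h)}h^{-\sigma}|f(\gamma(2h))-2f(\gamma(h))+f(\gamma(0))|.
\]
Finally, $\|f\|_{\Zyg^{m+\sigma}_Z(V)}$ is the sum of $\|Z_{j_1}\cdots Z_{j_k}f\|_{\Zyg^\sigma_Z(V)}$
over all words of length $k\leq m$. These norms are invariant under $C^2$ diffeomorphisms. They do not
increase when $V$ is shrunk, $Z$ is replaced by a sublist, or $m$ is lowered.

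\subsection{Some Results on Function Spaces}
In this subsection $B\subset\R^n$ is an open ball. Implicit constants depend only on $n$, $p$, the
radius of $B$, an upper bound for $s$, and any quantities that are mentioned explicitly. We often use
that, on any metric space, $\|f\|_{C^{0,\beta}}\leq3\|f\|_{C^{0,\beta'}}$ for $\beta\leq\beta'$. This
follows by treating distances $\leq1$ and $>1$ separately.

\begin{lemma}\label{lem:basic}
Let $s>0$.
\begin{enumerate}[(i)]
\item $\|f\|_{\Zyg^{s'}(B)}\lesssim\|f\|_{\Zyg^s(B)}$ for $0<s'\leq s$, and
$\|f\|_{\Zyg^\sigma(B)}\lesssim\|f\|_{C^1(B)}$ for $0<\sigma\leq1$.
\item $\|f\|_{\Zyg^\beta(B)}\approx\|f\|_{C^{0,\beta}(B)}$ for $0<\beta\leq\frac23$.
\item $\|fg\|\lesssim\|f\|\|g\|$ in $\Zyg^s(B)$ and in $\Zyg^s_Z(V)$. Also, $\|1/f\|_{\Zyg^s(B)}$ is
bounded in terms of $\|f\|_{\Zyg^s(B)}$ and $\|1/f\|_{C(B)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
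(i) For orders at most $1$, treat $|h|\leq1$ and $|h|>1$ separately, and use that $C^1(B)$ functions
are Lipschitz. For higher orders, apply this to derivatives.

(ii) The inequality $\lesssim$ is clear. For the converse we may assume $B=B^n(1)$ and
$\|f\|_{\Zyg^\beta}=1$. Given $x,z\in B$, let
$g(\lambda)=\lambda^{-\beta}|f(x+\lambda(z-x))-f(x)|$. Then $g\leq4$ on $[\frac12,1]$. For
$\lambda\leq\frac12$, the bound on second differences gives
$g(\lambda)\leq2^{\beta-1}(g(2\lambda)+1)\leq\frac45(g(2\lambda)+1)$. Hence $g\leq4$ on $(0,1]$. Now let
$x,y\in B$ with $\lambda=|x-y|\in(0,1)$, and put $z=(1-\lambda)(x-y)/\lambda\in B$. Since
$x+\lambda(0-x)=y+\lambda(z-y)$, we get $|f(x)-f(y)|\leq8\lambda^\beta$. The case $|x-y|\geq1$ is
trivial.

(iii) For $s\leq1$, apply the identity
\[
f_2g_2-2f_1g_1+f_0g_0=f_2(g_2-2g_1+g_0)+2(f_2-f_1)(g_1-g_0)+(f_2-2f_1+f_0)g_0
\]
to the values of $f$ and $g$ at the three points of a second difference. The middle term is controlled
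by the H\"older norms of order $s/2$. When $g=1/f$ the left side vanishes, which bounds the second
differences of $g$. For $s>1$, use induction and the product and quotient rules.
\end{proof}

\begin{lemma}\label{lem:C1}
Suppose $Z$ spans the tangent spaces of a manifold $V$. If $f$ and all $Z_jf$ are continuous, then $f$
is $C^1$. Moreover, $\|f\|_{C_Z^{0,\alpha}(V)}\lesssim\|f\|_{\Zyg^s_Z(V)}$ for
$0<\alpha\leq\frac12\min\{s,1\}$.
\end{lemma}
\begin{proof}
Say $Z_1,\ldots,Z_n$ is a basis at $x$. Then $H(t)=e^{t_1Z_1}\cdots e^{t_nZ_n}x$ is a $C^1$
diffeomorphism near $0$. Integrating along the $n$ arcs gives
$f(H(t))=f(x)+\sum_jt_jZ_jf(x)+o(|t|)$. So $f$ is differentiable with $df(Z_j)=Z_jf$, and $df$ is
continuous. The estimate is immediate if $s\leq1$. If $s>1$, integration along curves gives
$|f(x)-f(y)|\leq\rho_Z(x,y)\sum_j\|Z_jf\|_{C(V)}$, and the estimate follows.
\end{proof}

\begin{prop}\label{prop:compare}
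Let $s>0$. Write $\|\cdot\|_*$ for the norm of $C^{0,1/2}(B)$ if $s\leq1$, and for the sum of that norm
and the norm of $\Zyg^{s-1}(B)$ if $s>1$.
\begin{enumerate}[(i)]
\item Suppose $Z$ spans the tangent spaces of $V$, and $\Psi:B\to V$ is a $C^1$ map with
$\partial_i\Psi=\sum_lw_i^l\,Z_l\circ\Psi$. Then
$\|f\circ\Psi\|_{\Zyg^s(B)}\lesssim\|f\|_{\Zyg^s_Z(V)}$, with a constant depending on an upper bound for
$\|w\|_*$.
\item If $Y=Y_1,\ldots,Y_p$ are $C^1$ vector fields on $B$, then
$\|f\|_{\Zyg^s_Y(B)}\lesssim\|f\|_{\Zyg^s(B)}$, with a constant depending on an upper bound for the
$\|Y_j\|_*$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $s\leq1$.

(i) Images of line segments show that $\rho_Z(\Psi(x),\Psi(y))\lesssim|x-y|$, which handles the
H\"older term. Given $x,x+2h\in B$ and $L\geq1$, consider
\[
\gamma(\tau)=\Psi\Big(x+\frac{\tau h}{L|h|}\Big),\qquad 0\leq\tau\leq2L|h|.
\]
Its coefficients $d_l(\tau)=\sum_i\frac{h_i}{L|h|}w_i^l\big(x+\frac{\tau h}{L|h|}\big)$ have
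$C^{0,s/2}$ norm $\lesssim1/L$. Hence $\gamma\in\mathcal{P}_s(L|h|)$ for some $L\lesssim1$. The second
difference of $f\circ\Psi$ is therefore at most $(L|h|)^s\|f\|_{\Zyg^s_Z(V)}$.

(ii) Let $\|f\|_{\Zyg^s(B)}=1$. The H\"older term is handled by $|x-y|\lesssim\rho_Y(x,y)$. A curve
$\gamma\in\mathcal{P}_s(h)$ has speed $\lesssim1$, so $\|\gamma'\|_{C^{0,s/2}}\lesssim1$. The midpoint
$z=\frac12(\gamma(0)+\gamma(2h))$ lies in $B$ and satisfies
\[
|z-\gamma(h)|=\frac12\Big|\int_0^h(\gamma'(\tau+h)-\gamma'(\tau))\,d\tau\Big|\lesssim h^{1+s/2}.
\]
Lemma \ref{lem:basic} (i) and (ii), with $\beta=2s/(2+s)\leq\min\{s,\frac23\}$, now give
$|f(z)-f(\gamma(h))|\lesssim h^s$. Since also $|f(\gamma(2h))-2f(z)+f(\gamma(0))|\lesssim h^s$, the
claim follows.

For $s>1$, both parts follow by induction from Lemma \ref{lem:basic} (iii) and the formulas
\[
\partial_i(f\circ\Psi)=\sum_lw_i^l\,(Z_lf)\circ\Psi,\qquad Y_jf=\sum_iY_j^i\,\partial_if.
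\]
The first formula is justified by Lemma \ref{lem:C1}.
\end{proof}

\section{Proofs}
Until Section \ref{sec:qual} we work in the setting of Theorem \ref{thm:main}. A curve as in
\eqref{eq:curve} with $Z=X$ or $Z=\XJ$, $x=x_0$, and $\delta\leq\xi$ stays in $B_Z(x_0,\delta)$ and is
$\rho_X$-continuous. It is therefore a curve in $N$, where it solves the same differential equation.

\subsection{The frame \texorpdfstring{$\XJ$}{X}}
Let $W\subseteq N$ be the open set where $X_1,\ldots,X_n$ are independent. On $W$, define $C^1$
functions $b_k^l$ by $X_k=\sum_{l\leq n}b_k^lX_l$ for $1\leq k\leq q$, and put
$|b|=\max_{k,l}|b_k^l|\geq1$. Then
\begin{equation}\label{eq:chat}
[X_j,X_k]=\sum_{l\leq n}\ch_{jk}^lX_l,\qquad\text{where }\ch_{jk}^l:=\sum_{m\leq q}c_{jk}^mb_m^l.
\end{equation}
Expanding $[X_j,\sum_mb_k^mX_m]$ and comparing with \eqref{eq:chat} gives
\begin{equation}\label{eq:Xb}
X_jb_k^l=\ch_{jk}^l-\sum_{m\leq n}b_k^m\ch_{jm}^l.
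\end{equation}

\begin{lemma}\label{lem:frame}
There is a $0$-admissible $\chi\in(0,\xi]$ such that $M_0\subseteq W$ and $|b|\leq2\zeta^{-1}$ on
$M_0$. For this $\chi$, Theorem \ref{thm:main} (a)--(c) hold.
\end{lemma}
\begin{proof}
Cramer's rule and \eqref{eq:zeta} give $|b(x_0)|\leq\zeta^{-1}$. Let $\gamma$ be as in
\eqref{eq:curve} with $Z=\XJ$, $x=x_0$, and $\delta=\chi\leq\xi$. Suppose
$\gamma([0,\tau_0))\subseteq W$, where $0<\tau_0\leq1$. By \eqref{eq:chat} and \eqref{eq:Xb}, on this
interval $|(b\circ\gamma)'|\leq C_0\chi|b\circ\gamma|^2$, with $C_0\geq1$ a $0$-admissible constant.
Take $\chi=\min\{\xi,\zeta/(8C_0)\}$. As long as $|b\circ\gamma|\leq2\zeta^{-1}$, it can grow by at
most $\frac12\zeta^{-1}$, so this bound holds on all of $[0,\tau_0)$.

Choose a sequence $\tau\uparrow\tau_0$ along which $b(\gamma(\tau))$ converges. In the limit, every
$X_k(\gamma(\tau_0))$ is a combination of $X_1(\gamma(\tau_0)),\ldots,X_n(\gamma(\tau_0))$. These $n$
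vectors then span the tangent space of $N$, so $\gamma(\tau_0)\in W$. Since $W$ is open, $\gamma$ never
leaves it. This proves the first assertion and (a).

The quotient in (b) is an $n\times n$ determinant with entries among the $b_k^l$, and it equals $1$ for
$J=J_0$. This proves (b).

For (c), a point $y\in B_{\XJ}(x_0,\chi')$ lies in $B_{\XJ}(x_0,\chi'')$ for some $\chi''<\chi'$. By (a)
and the inverse function theorem, the points $e^{t\cdot X}y$ with $|t|$ small fill a neighborhood of
$y$. Concatenating curves shows that they lie in $B_{\XJ}(x_0,\chi')$ once $|t|<\chi'-\chi''$.
\end{proof}

\subsection{The Main Technical Proposition}
From now on, assume $c_{jk}^l\in\Zyg^{s_0}_{\XJ}(B_{\XJ}(x_0,\xi))$, and set
\[
\alpha=\tfrac12\min\{s_0,1\},\qquad
\Lambda=\max_{j,k,l}\Big(\|c_{jk}^l\|_{C(B_{\XJ}(x_0,\xi))}+\|c_{jk}^l\|_{C^{0,\alpha}_{\XJ}(M_0)}\Big).
\]
Call a constant \emph{basic} if it depends only on $s_0$ and upper bounds for $q$, $\zeta^{-1}$,
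$\xi^{-1}$, $\eta^{-1}$, $\delta_0^{-1}$, and $\Lambda$. An undecorated $\lesssim$ now refers to basic
constants. By Lemma \ref{lem:C1}, basic constants are $\{s\}$-admissible for every $s$.

By \eqref{eq:Xb} and Lemma \ref{lem:frame}, $|X_jb_k^l|\lesssim1$ on $M_0$. Thus $b$, $c$, and $\ch$ all
have $C^{0,\alpha}_{\XJ}(M_0)$ norm $\lesssim1$. Suppose $\Psi$ is a $C^1$ map from a ball $B$ into
$M_0$, with $\partial_i\Psi=\sum_{l\leq n}w_i^l\,X_l\circ\Psi$ and $\|w\|_{C(B)}\lesssim1$. Images of
line segments show that $\rho_{\XJ}(\Psi(x),\Psi(y))\lesssim|x-y|$, and so
\begin{equation}\label{eq:holder}
\|b\circ\Psi\|_{C^{0,\alpha}(B)}+\|c\circ\Psi\|_{C^{0,\alpha}(B)}
+\|\ch\circ\Psi\|_{C^{0,\alpha}(B)}\lesssim1.
\end{equation}

In a matrix $G=(G_i^l)$, the lower index labels the rows. We write
$(\Div G)^l=\sum_i\partial_iG_i^l$ and $(\nabla v)_i^l=\partial_iv^l$, so that $\Div\nabla v=\Delta v$.

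\begin{prop}\label{prop:main}
There are a basic constant $0<r\leq\min\{1,\delta_0/5\}$ and a $C^1$ map $\Phi:B^n(10)\to M_0$ with
$\Phi(0)=x_0$, such that the matrix $\omega$ defined by
\begin{equation}\label{eq:omega}
\partial_i\Phi=r\sum_{l\leq n}\omega_i^l\,X_l\circ\Phi
\end{equation}
has the following properties.
\begin{enumerate}[(i)]
\item $\omega(0)=I$ and $\|\omega-I\|_{C^{0,\alpha}(B^n(10))}\leq\frac13$.
\item $\Div\omega=0$ in the sense of distributions.
\item For $s\geq s_0$ and $0<R<10$, the pair $U=(\omega,b\circ\Phi)$ satisfies
$\|U\|_{\Zyg^{s+1}(B^n(R))}\lesssim_{\{s\}}1$, where the constant also depends on $R$.
\end{enumerate}
\end{prop}

We show in Section \ref{sec:reg} that (i) and (ii) imply (iii), and we construct $\Phi$ in Section
\ref{sec:construct}.

\subsection{Proof of Theorem \ref{thm:main}}
Parts (a)--(c) are in Lemma \ref{lem:frame}. Take $\Phi$ from Proposition \ref{prop:main}. We show that
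its restriction to $B^n(1)$ satisfies the remaining parts, of which (g) is given.

\smallskip\noindent\emph{Parts (d), (h), (i), and (j).}
By Proposition \ref{prop:main} (iii), $\omega$ is $C^1$. The right side of \eqref{eq:omega} is then
$C^1$ in any chart, so $\Phi$ is $C^2$. Since $\omega$ is invertible, $\Phi$ is a local $C^2$
diffeomorphism on $B^n(10)$. This gives (d), and shows that $Y_j=\Phi^*X_j$ is a $C^1$ vector field on
$B^n(10)$. Equation \eqref{eq:omega} says that $\nabla=r\omega Y_{J_0}$. Hence
\[
Y_{J_0}=K(I+A)\nabla\quad\text{with }K=r^{-1},\ A=\omega^{-1}-I,
\qquad\text{and}\qquad Y_k=\sum_{l\leq n}(b_k^l\circ\Phi)Y_l.
\]
By Proposition \ref{prop:main} (i), $A(0)=0$ and $\|A\|\leq\frac12$ on $B^n(10)$. Proposition
\ref{prop:main} (iii), Cramer's rule, and Lemma \ref{lem:basic} (iii) bound $A$ and the $Y_k$ in
$\Zyg^{s+1}(B^n(1))$ for $s\geq s_0$. Smaller $s$ are covered by Lemma \ref{lem:basic} (i).

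\smallskip\noindent\emph{Part (e).}
We must show that $\Phi$ is injective on $B^n(1)$. Let $x,y\in B^n(1)$ with $\Phi(x)=\Phi(y)=:z$. Since
$\|A\|\leq\frac12$, the vector field $rt\cdot Y$ differs from the constant field $t$ by at most
$|t|/2$. So for $|t|<5$ its integral curve from $x$ stays in $B^n(9)$ up to time $1$, and
\[
|e^{rt\cdot Y}x-x-t|\leq|t|/2.
\]
The map $\Phi$ carries this curve to the integral curve of $rt\cdot X$ from $z$. In particular,
$\mathcal{C}(z,5r,B_{\XJ}(x_0,\xi))$ holds.

The continuous map $t\mapsto t+y-e^{rt\cdot Y}x$ sends $\{|t|\leq4\}$ into itself, because its values
have length at most $|y-x|+|t|/2$. By Brouwer's theorem it has a fixed point $t$, so
$e^{rt\cdot Y}x=y$. Applying $\Phi$ gives $e^{rt\cdot X}z=z$. As $|rt|<5r\leq\delta_0$ and
$\bigwedge\XJ(z)\neq0$, the definition of $\delta_0$ forces $t=0$. Thus $x=y$.

\smallskip\noindent\emph{Part (f).}
We have $|Y_k|\lesssim1$ on $B^n(1)$. Choose a basic $\xi_1\in(0,\chi]$ such that
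$|\sum_ka_kY_k|\leq\frac12$ there whenever $|a|\leq\xi_1$. Let $\gamma$ be as in \eqref{eq:curve} with
$Z=X$, $x=x_0$, and $\delta=\xi_1$. As long as $\gamma$ lies in the open set $\Phi(B^n(1))$, the curve
$\Phi^{-1}\circ\gamma$ has speed at most $\frac12$, so $\gamma$ lies in the compact set
$\Phi(\{|x|\leq\frac12\})$. Hence $\gamma$ never leaves $\Phi(B^n(1))$, and
\[
B_{\XJ}(x_0,\xi_1)\subseteq B_X(x_0,\xi_1)\subseteq\Phi(B^n(1))\subseteq M_0\subseteq B_X(x_0,\xi).
\]
Along $\gamma$ we may therefore write $\sum_ka_kX_k=\sum_{l\leq n}\big(\sum_ka_kb_k^l\big)X_l$, and the
new coefficient vector has length at most $2q\zeta^{-1}|a|$. So $\xi_2=\zeta\xi_1/(2q)$ satisfies
$B_X(x_0,\xi_2)\subseteq B_{\XJ}(x_0,\xi_1)$.

\smallskip\noindent\emph{Parts (k) and (l).}
Put $s'=\max\{s-2,s_0\}$. We have bounded $\omega$ and the $Y_k$ in $\Zyg^{s'+1}(B^n(1))$ by
$\{s-2\}$-admissible constants. Since $s'+1>1$ and $s'+1\geq s-1$, this controls the norms
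$\|\cdot\|_*$ in Proposition \ref{prop:compare}. Part (i) of that proposition, with $\Psi=\Phi$ and
$w=r\omega$, gives (l). Part (i) with $\Psi$ the identity and $Z=Y_{J_0}$, followed by part (ii), gives
\[
\|f\|_{\Zyg^s(B^n(1))}\lesssim_{\{s-2\}}\|f\|_{\Zyg^s_{Y_{J_0}}(B^n(1))}
\leq\|f\|_{\Zyg^s_Y(B^n(1))}\lesssim_{\{s-2\}}\|f\|_{\Zyg^s(B^n(1))},
\]
which is (k). \qed

\subsection{A Regularity Result}\label{sec:reg}
\begin{lemma}\label{lem:reg}
Let $0<r\leq1$, and let $\Phi:B^n(10)\to M_0$ be a $C^1$ map satisfying (i) and (ii) of Proposition
\ref{prop:main}. Then it satisfies (iii).
\end{lemma}
\begin{proof}
Let $\theta^1,\ldots,\theta^n$ be the $C^1$ coframe on $M_0$ dual to $X_1,\ldots,X_n$. Then
\[
\Phi^*\theta^l=r\sum_i\omega_i^l\,dx_i,\qquad
d\theta^l(X_j,X_k)=-\theta^l([X_j,X_k])=-\ch_{jk}^l\quad(j,k\leq n).
\]
The identity $d\Phi^*\theta^l=\Phi^*d\theta^l$ holds in distributions, as one sees by approximating
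$\Phi$ locally in $C^1$ by smooth maps. It reads
\[
\partial_i\omega_m^l-\partial_m\omega_i^l=-r\sum_{j,k\leq n}\omega_i^j\omega_m^k\,\ch_{jk}^l\circ\Phi.
\]
Apply $\partial_i$ and sum over $i$. Since $\Div\omega=0$, the left side becomes $\Delta\omega_m^l$.
Likewise, applying $\sum_i\partial_i$ to the chain rule
\[
\partial_i(b\circ\Phi)=r\sum_{j\leq n}\omega_i^j\,(X_jb)\circ\Phi
\]
gives a formula for $\Delta(b\circ\Phi)$. In view of \eqref{eq:chat} and \eqref{eq:Xb}, the two formulas
together have the form
\begin{equation}\label{eq:key}
\Delta U=\Div P(U,c\circ\Phi)\quad\text{on }B^n(10).
\end{equation}
Here $P$ is a polynomial map of degree at most $4$, with coefficients bounded in terms of $q$.

In the rest of the proof, constants may depend on the radii involved. By (i) and \eqref{eq:holder}, $U$
and $c\circ\Phi$ have $C^{0,\alpha}(B^n(10))$ norm $\lesssim1$, and hence so does $P(U,c\circ\Phi)$. The
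interior estimate \eqref{eq:interior} bounds $U$ in $\Zyg^{1+\alpha}$ on smaller balls. In particular,
\begin{equation}\label{eq:C1}
\|U\|_{C^1(B^n(R))}\lesssim1\quad\text{for all }R<10.
\end{equation}
Write $s=m+\sigma$, with $m\geq0$ an integer and $0<\sigma\leq1$. We prove by induction on
$k=0,\ldots,m+1$ that
\[
\|U\|_{\Zyg^{k+\sigma}(B^n(R))}\lesssim_{\{s\}}1\quad\text{for all }R<10.
\]
The case $k=0$ follows from \eqref{eq:C1}. Suppose the bound holds for some $k\leq m$. Together with
\eqref{eq:C1}, it allows us to apply Proposition \ref{prop:compare} (i) with $w=r\omega$, and we obtain
\[
\|c\circ\Phi\|_{\Zyg^{k+\sigma}(B^n(R))}\lesssim_{\{s\}}\|c\|_{\Zyg^{k+\sigma}_{\XJ}(M_0)}
\leq\|c\|_{\Zyg^s_{\XJ}(M_0)}\lesssim_{\{s\}}1.
\]
By Lemma \ref{lem:basic} (iii), $P(U,c\circ\Phi)$ obeys the same bound. Now \eqref{eq:key} and
\eqref{eq:interior} give the case $k+1$ on every smaller ball. The case $k=m+1$ is (iii).
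\end{proof}

\subsection{Construction of \texorpdfstring{$\Phi$}{Phi}}\label{sec:construct}
Let $0<r\leq\min\{\eta,\chi\}/12$. The constants in this subsection do not depend on $r$. The formula
$E(x)=e^{rx\cdot X}x_0$ defines a $C^1$ map $E:B^n(12)\to M_0$. Define the matrix $\Theta$ by
$\partial_iE=r\sum_{l\leq n}\Theta_i^l\,X_l\circ E$.

\begin{lemma}\label{lem:exp}
$\Theta(0)=I$ and $\|\Theta-I\|_{C^{0,\alpha}(B^n(12))}\lesssim r$.
\end{lemma}
\begin{proof}
Fix $x$, and let $\gamma(\tau)=E(\tau x)$ and $\Xi_i(\tau)=\partial_{x_i}[E(\tau x)]$. In a chart,
$\Xi_i$ solves the variational equation
\[
\Xi_i'=rX_i(\gamma)+r\sum_{j\leq n}x_j\,DX_j(\gamma)\,\Xi_i,\qquad \Xi_i(0)=0.
\]
Substitute $\Xi_i=r\sum_{k\leq n}w_i^kX_k(\gamma)$, and use $\gamma'=r\sum_jx_jX_j(\gamma)$ and
$[X_k,X_j]=(DX_j)X_k-(DX_k)X_j$. The result is
\[
w'=I+w\Gamma,\quad w(0)=0,\qquad\text{where }
\Gamma_k^l(\tau,x)=r\sum_{j\leq n}x_j\,\ch_{kj}^l(E(\tau x)).
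\]
Since $\Theta(x)=w(1)$, Picard iteration gives
\[
\Theta(x)=I+\sum_{m\geq1}\int_{0<\tau_1<\cdots<\tau_m<1}
\tau_1\,\Gamma(\tau_1,x)\cdots\Gamma(\tau_m,x)\,d\tau.
\]
In particular $\Theta(0)=I$. The norms of $C(B^n(12))$ and $C^{0,\alpha}(B^n(12))$ are
submultiplicative, so in either of them
\[
\|\Theta-I\|\leq\exp\Big(\sup_{0\leq\tau\leq1}\|\Gamma(\tau,\cdot)\|\Big)-1.
\]
In the first norm $\|\Gamma(\tau,\cdot)\|\lesssim r$, so $\|\Theta\|_{C(B^n(12))}\lesssim1$. Thus
\eqref{eq:holder} applies to $\Psi=E$, and it shows that $\|\Gamma(\tau,\cdot)\|\lesssim r$ in the
second norm as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
All norms in this proof are taken on $B^n(11)$. Let $T$ be the operator of Lemma \ref{lem:laplace} with
$R=11$ and $R'=10$, applied to each column of a matrix $G$. Let $T_0G$ be $TG$ minus its first order
Taylor polynomial at $0$. Then
\[
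\Delta T_0G=\Div G\ \text{ on }B^n(10),\qquad T_0G(0)=0,\qquad \nabla T_0G(0)=0.
\]
By Lemma \ref{lem:basic} (ii), $T_0:C^{0,\beta}\to C^{1,\beta}$ is bounded for $\beta=\alpha$ and for
$\beta=\alpha/2$.

Let $\mathcal{K}$ be the closed unit ball of $C^{1,\alpha}(B^n(11);\R^n)$. It is convex, and it is
compact in $C^1$ by the Arzel\`a--Ascoli theorem. For $v\in\mathcal{K}$, the map $x\mapsto x+v(x)$ takes
values in $B^n(12)$ and has Lipschitz constant $\lesssim1$. So we may define
\[
G[v](x)=(I+\nabla v(x))\big(\Theta(x+v(x))-I\big),\qquad S(v)=-T_0G[v],
\]
and Lemma \ref{lem:exp} gives
\begin{equation}\label{eq:small}
\|G[v]\|_{C^{0,\alpha}}+\|S(v)\|_{C^{1,\alpha}}\lesssim r\qquad(v\in\mathcal{K}).
\end{equation}
Thus $S(\mathcal{K})\subseteq\mathcal{K}$ once $r$ is below a basic constant.

The map $S$ is continuous for the $C^1$ topology. Indeed, if $v_k\to v$ in $C^1$ within $\mathcal{K}$,
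then $G[v_k]\to G[v]$ uniformly. These functions are bounded in $C^{0,\alpha}$, so they converge in
$C^{0,\alpha/2}$. Hence $S(v_k)\to S(v)$ in $C^{1,\alpha/2}$.

Schauder's theorem \cite[Theorem 11.1]{GT} states that a continuous map of a nonempty compact convex
subset of a Banach space into itself has a fixed point. Choose $v\in\mathcal{K}$ with $v=S(v)$, and set
\[
\Phi(x)=E(x+v(x)).
\]
By the chain rule, \eqref{eq:omega} holds with
\[
\omega=(I+\nabla v)\,\Theta(x+v)=I+\nabla v+G[v].
\]
On $B^n(10)$ we have $\Div\omega=\Delta v+\Div G[v]=0$, which is (ii). Since $v(0)=0$, $\nabla v(0)=0$,
and $\Theta(0)=I$, we have $\Phi(0)=x_0$ and $\omega(0)=I$. By \eqref{eq:small},
$\|\omega-I\|_{C^{0,\alpha}}\lesssim r$. So (i) holds when $r$ is a sufficiently small basic constant,
which we also take to be at most $\delta_0/5$. Finally, Lemma \ref{lem:reg} gives (iii).
\end{proof}

\subsection{Qualitative Results}\label{sec:qual}
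When $s=\infty$, the regularity statements below are applied to each finite order. The neighborhoods
and charts do not depend on the order.

\begin{proof}[Proof of Theorem \ref{thm:local}]
(i)$\Rightarrow$(ii): Let $Y_j=\Phi^*X_j$. After a translation and a dilation, $\Phi(0)=x_0$, the
closure of $B^n(1)$ lies in $\Omega$, and $Y_1,\ldots,Y_n$ are independent on that closure. By Cramer's
rule and Lemma \ref{lem:basic}, the coefficients of $[Y_i,Y_j]$ in this frame are in $\Zyg^s(B^n(1))$,
and those of $Y_j$ are in $\Zyg^{s+1}(B^n(1))$. Proposition \ref{prop:compare} (ii) and diffeomorphism
invariance give (ii) with $V=\Phi(B^n(1))$.

(ii)$\Rightarrow$(iii): Put $b_j^k=\delta_{jk}$ for $j\leq n$. The $b_j^k$ are $C^1$ by Lemma
\ref{lem:C1}, and
\[
[X_i,X_j]=\sum_{l\leq n}\Big(X_ib_j^l-X_jb_i^l+\sum_{k,m\leq n}b_i^kb_j^m\ch_{km}^l\Big)X_l.
\]
These coefficients lie in $\Zyg^s_X(V)$ by Lemma \ref{lem:basic} (iii).

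(iii)$\Rightarrow$(i): Take for $\fM$ a coordinate neighborhood of $x_0$ in $V$, with
$X_j(x_0)=\partial_j$ for $j\leq n$, so small that $|t\cdot X-t|\leq|t|/2$ on it for all $t\in\R^n$.
Then $|e^{t\cdot X}z-z|\geq|t|/2$ whenever the left side is defined, so we may take $\delta_0=1$. Take
$\xi=1$, and take $\eta$ and $\zeta$ small enough. Now apply Theorem \ref{thm:main}, with $s_0=s$ if
$s<\infty$ and $s_0=1$ if $s=\infty$. Parts (d), (e), (g), and (j) give (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Call a local $C^2$ parametrization of $M$ \emph{good} if it pulls the $X_j$ back to
$\Zyg^{s+1}_{\loc}$ vector fields. Let $\Phi_1$ and $\Phi_2$ be good, and let $z$ lie in both images. By
Proposition \ref{prop:compare} (ii), applied to the coordinate functions, $\Phi_2^{-1}$ belongs to
$\Zyg^{s+2}_X(V)$ for some neighborhood $V$ of $z$. On a small ball about $\Phi_1^{-1}(z)$, Cramer's
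rule gives $\partial_i\Phi_1=\sum_lw_i^l\,X_l\circ\Phi_1$ with $w\in\Zyg^{s+1}$. By Proposition
\ref{prop:compare} (i), $\Phi_2^{-1}\circ\Phi_1$ is $\Zyg^{s+2}$ on this ball. So all transition maps
between good parametrizations are $\Zyg^{s+2}_{\loc}$. This proves (ii)$\Rightarrow$(i) and the
uniqueness statement.

Assume (i). At each point of $M$, let $c_{ij}\in\R^q$ be the solution of
$[X_i,X_j]=\sum_kc_{ij}^kX_k$ of least Euclidean length. In a good parametrization,
$c_{ij}=\mathcal{Y}^\top(\mathcal{Y}\mathcal{Y}^\top)^{-1}[Y_i,Y_j]$, where $\mathcal{Y}$ is the matrix
whose columns are the pulled back fields $Y_1,\ldots,Y_q$. This function is $\Zyg^s_{\loc}$, so
Proposition \ref{prop:compare} (ii) gives (iii). Finally, (iii) gives condition (iii) of Theorem
\ref{thm:local} at every point, which is (ii).
\end{proof}

\appendix
\section{Elliptic PDEs}
We use the following classical fact: a Fourier multiplier with symbol in $S^{-1}_{1,0}$ maps
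$\Zyg^\sigma(\R^n)$ boundedly into $\Zyg^{\sigma+1}(\R^n)$ for every $\sigma>0$. See
\cite[Chapter VI, \S5.3]{Stein} or \cite[Chapter 13, \S8]{Taylor}. The norms in those books are
equivalent to ours. The next lemma is the usual local form of this fact for the Laplacian.

\begin{lemma}\label{lem:laplace}
Let $0<R'<R$. There is a linear operator $T$, bounded from $\Zyg^\sigma(B^n(R);\R^n)$ to
$\Zyg^{\sigma+1}(B^n(R))$ for every $\sigma>0$, such that $\Delta TG=\Div G$ on $B^n(R')$. Moreover, if
$u$ is continuous and $\Delta u=\Div G$ in distributions on $B^n(R)$, then
\begin{equation}\label{eq:interior}
\|u\|_{\Zyg^{\sigma+1}(B^n(R'))}\leq C\big(\|G\|_{\Zyg^\sigma(B^n(R))}+\|u\|_{C(B^n(R))}\big),
\end{equation}
where $C$ depends only on $n$, $\sigma$, $R$, and $R'$.
\end{lemma}
\begin{proof}
Let $R''=(R+R')/2$, and let $\phi\in C_c^\infty(B^n(R))$ equal $1$ on $B^n(R'')$. Let $k$ be the
Newtonian kernel multiplied by a $C_c^\infty$ function that equals $1$ on $B^n(2R)$. Then $\Delta k$ is
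the Dirac mass plus a $C_c^\infty$ function vanishing on $B^n(2R)$. Since $k$ has compact support, its
Fourier transform is smooth, and the formula for $\Delta k$ shows that it is a symbol of order $-2$.
Hence
\[
TG=\sum_i(\partial_ik)*(\phi G_i)
\]
has the stated mapping property, and $\Delta TG=\Div G$ on $B^n(R'')$. If $u$ is as in the statement,
then $u-TG$ is harmonic on $B^n(R'')$. Each of its derivatives is therefore bounded on $B^n(R')$ by a
multiple of its supremum on $B^n(R'')$ \cite[Theorem 2.10]{GT}. This gives \eqref{eq:interior}.
\end{proof}

\end{document}
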